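\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\del}{\partial}
\newcommand{\pt}{\{*\}}
\newcommand{\Met}{\mathcal{R}}
\newcommand{\PSC}{\mathcal{R}^{+}}
\newcommand{\Ini}{\mathcal{I}}
\newcommand{\DEC}{\mathcal{I}^{+}}
\newcommand{\DW}{\overline{D}}
\newcommand{\adiff}{\alpha\textnormal{-diff}}
\newcommand{\oladiff}{\overline{\alpha}\textnormal{-diff}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
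\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{On the comparison of the index differences for metrics and for initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glöckle found non-trivial homotopy groups in the space of initial values with strict dominant energy condition by comparing an index difference of Dirac-Witten operators with Hitchin's index difference. We give a short proof of his comparison theorem, in all degrees and including the sign. It rests on an explicit isometry that turns the Morita reduction of the Dirac-Witten operator into the Riemannian Dirac operator plus a multiple of the involution defining the Bott map.

\medskip\noindent
\textit{2020 Mathematics Subject Classification.} 53C21, 53C27, 19K56, 83C05.
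\end{abstract}

\section{Introduction}
\subsection{Initial values and the dominant energy condition}
A spacelike hypersurface $M$ of a spacetime inherits a Riemannian metric $g$ and a second fundamental form $k$. Through Einstein's equation, these two tensors determine the energy density $\rho$ and the momentum density $j$ along $M$:
\begin{equation} \label{eq:CE}
	2\rho = \scal^g + (\tr k)^2 - \|k\|^2, \qquad j = \divg k - \mathrm{d} \tr k.
\end{equation}
The formulas make sense for every \emph{initial value pair} $(g,k)$, consisting of a metric and a symmetric $2$-tensor. The \emph{strict dominant energy condition} asks that $\rho > \|j\|$ at every point.

Throughout, $M$ is a closed manifold of dimension $n \geq 2$ with a fixed spin structure. We write $\Met(M)$ and $\Ini(M)$ for the convex spaces of metrics and of initial value pairs, both with the $C^\infty$-topology. Positive scalar curvature and the strict dominant energy condition define subspaces $\PSC(M)$ and $\DEC(M)$, respectively.

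\subsection{Relation to positive scalar curvature and main result}
Let $I = [-1,1]$, and fix a continuous function $\tau \colon \Met(M) \to (0,\infty)$ such that
\begin{equation} \label{eq:tau}
	\scal^g + \tfrac{n-1}{n} \tau(g)^2 > 0 \quad \text{for all } g \in \Met(M).
\end{equation}
The choice in \cite{Gl24} is $\tau(g) = \bigl(\frac{n}{n-1} \max\{0, -\min \scal^g\}\bigr)^{1/2} + C$ with $C>0$. The path $I \ni t \mapsto (g, \frac{t}{n}\tau(g) g)$ has its ends in $\DEC(M)$, and it stays there if $g \in \PSC(M)$. These paths combine to a map $\Phi \colon S\PSC(M) \to \DEC(M)$ on the unreduced suspension, see Section~\ref{sec:Susp}.

Both sides carry index invariants. The Dirac operator yields Hitchin's index $\alpha(M) \in KO^{-n}(\pt)$ and his index difference $\adiff$ on the homotopy groups of $\PSC(M)$ \cite{Hi74}. From the Dirac-Witten operator, Glöckle \cite{Gl24} obtained an index difference $\oladiff$ on the homotopy groups of $\DEC(M)$. He related the invariants as follows.

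\begin{Main}[Glöckle]
\leavevmode
\begin{enumerate}
	\item Let $g_0 \in \PSC(M)$ and $\ell \geq 0$. Then the following diagram is commutative:
	\begin{equation*}
	\begin{tikzcd}[column sep=1.8em]
	\pi_\ell(\PSC(M), g_0) \ar[dr, "\adiff"'] \ar[r, "\Susp"] & \pi_{\ell+1}(S\PSC(M), [g_0,0]) \ar[r, "\Phi_*"] & \pi_{\ell+1}(\DEC(M), (g_0,0)) \ar[dl, "\oladiff"] \\
	& KO^{-n-\ell-1}(\pt). &
	\end{tikzcd}
	\end{equation*}
	\item Every $g_0 \in \Met(M)$ satisfies
	\begin{equation*}
	\oladiff\Bigl( \bigl(g_0, -\tfrac1n \tau(g_0) g_0\bigr), \bigl(g_0, \tfrac1n \tau(g_0) g_0\bigr) \Bigr) = \alpha(M).
	\end{equation*}
\end{enumerate}
\end{Main}

This theorem underlies the work of Ammann and Glöckle \cite{AG21} on the non-strict energy condition and that of Gicquaud and Glöckle \cite{GG26} on vacuum initial data. A twisted complex analogue of its second part appears in \cite{Gl21}. The only proof of the full statement that we know is the original one. It enlarges the $Cl_{n,1}$-action on hypersurface spinors to a $Cl_{n+1,1}$-action and applies the Bott map to the new generator. To compute the index, it then has to interchange Bott map and Morita equivalence, and to rotate two Clifford generators, which produces a sign. Finally, a homotopy of bounded transforms is controlled by an eigenspace decomposition.

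Our purpose is to give a proof without these steps. By definition, the index of a $Cl_{n,1}$-linear operator is that of its restriction to a certain subspace, the Morita reduction. We compute this restriction for the Dirac-Witten operator of an arbitrary pair $(g,k)$. A one-line calculation identifies it with
\begin{equation*}
	D_g + \tfrac12 (\tr k)\, \gamma,
\end{equation*}
where $D_g$ is the $Cl_n$-linear Dirac operator and $\gamma$ is precisely the involution in the Bott map $F \mapsto F + t\gamma$ that defines the index of $D_g$. It remains to see that the Bott map commutes with the bounded transform up to homotopy, and for this it suffices to square one operator.

The idea that the mean curvature plays the role of the Bott parameter is Glöckle's, and so is the use of a straight-line homotopy. The identity \eqref{eq:square} below also appears in a remark of \cite{Gl24}. It is familiar from the description of the index as spectral flow of a massive Dirac operator, see e.g.\ \cite{Ao25}. Our contribution is the direct reduction in Proposition~\ref{Prop:Red}, together with the short verification of the homotopy in Lemma~\ref{Lem:Segment}.

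Sections~\ref{sec:Met} and~\ref{sec:DW} set up the invariants. We take their definitions from \cite{Gl24}, but use no result of that article. The proof itself consists of Sections~\ref{sec:Red} and~\ref{sec:Main}.

\section{The index difference for metrics} \label{sec:Met}
\subsection{The \texorpdfstring{$KO$}{KO}-valued index of Fredholm families}
We work in the Fredholm model of Atiyah and Singer \cite{AS69}, with the conventions of Ebert \cite{Eb17} and \cite[Sec.~2.1]{Gl24}. A \emph{$Cl_{p,0}$-Hilbert space} is a real separable Hilbert space with pairwise anti-commuting orthogonal operators $\iota, c_1, \ldots, c_p$ such that $\iota^2 = 1$ and $c_i^2 = -1$. A \emph{$Cl_{p,1}$-Hilbert space} has one more orthogonal operator $c_0$, anti-commuting with the others, such that $c_0^2 = 1$. An operator is \emph{odd} if it anti-commutes with $\iota$, and \emph{Clifford-linear} if it commutes with all $c_i$.

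Let $(X,Y)$ be a compact CW-pair. A \emph{$Cl_{p,q}$-family over $(X,Y)$} is a norm-continuous family $(F_x)_{x \in X}$ of bounded, self-adjoint, odd, Clifford-linear Fredholm operators on a $Cl_{p,q}$-Hilbert space, with $F_x$ invertible for $x \in Y$. For $p \geq 1$, two constructions remove generators.
\begin{itemize}
	\item \emph{Bott map} ($q=0$). The operator $\gamma = c_p \iota$ is an odd self-adjoint involution. It commutes with $c_1, \ldots, c_{p-1}$ and anti-commutes with every odd Clifford-linear operator. Hence $(F_x + t\gamma)^2 = F_x^2 + t^2$, and $F_x + t\gamma$ is a $Cl_{p-1,0}$-family over $(X,Y) \times (I, \del I) \coloneqq (X \times I,\, X \times \del I \cup Y \times I)$.
	\item \emph{Morita reduction} ($q=1$). The operator $\eta = c_0 c_p$ is a self-adjoint involution commuting with $\iota, c_1, \ldots, c_{p-1}$ and $F_x$. Hence $F_x$ restricts to a $Cl_{p-1,0}$-family on $\ker(\eta - 1)$.
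\end{itemize}

Let $\sigma \colon KO^{i}(X,Y) \to KO^{i+1}((X,Y) \times (I,\del I))$ be the suspension isomorphism.

\begin{Def} \label{Def:Ind}
	For a $Cl_{0,0}$-family, $\ind_{0,0}(F_x) \in KO^0(X,Y)$ is the Atiyah-Jänich index of the operators $F_x \colon \ker(\iota - 1) \to \ker(\iota + 1)$. For $p \geq 1$, the \emph{index} $\ind_{p,q}(F_x) \in KO^{q-p}(X,Y)$ is given recursively by
	\begin{align}
		\sigma \ind_{p,0}(F_x) &= \ind_{p-1,0}(F_x + t\gamma), \label{eq:Bott} \\
		\ind_{p,1}(F_x) &= \ind_{p-1,0}\bigl(F_x|_{\ker(\eta-1)}\bigr). \label{eq:Morita}
	\end{align}
\end{Def}

The Atiyah-Jänich index is invariant under homotopies of families and under isomorphisms of the underlying spaces, and it vanishes on families of invertible operators. By induction, $\ind_{p,q}$ has the same three properties.

\begin{Rem}
	In \cite{Eb17, Gl24}, the Hilbert spaces are required to be ample, and for $p - q \equiv -1 \bmod 4$ two components of the space of Fredholm operators are discarded. As noted in \cite[Sec.~2.1]{Gl24}, this only serves to make the index bijective. The recursion above is the one used there, so it gives the same index on the families admitted there.
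\end{Rem}

To fix signs, we identify $(D^{m+1}, S^m)$ radially with $(D^m, S^{m-1}) \times (I, \del I)$, starting from $(D^0, S^{-1}) = (\pt, \varnothing)$. We then identify $KO^i(D^m, S^{m-1})$ with $KO^{i-m}(\pt)$ by means of $\sigma^m$.

\subsection{Construction of the \texorpdfstring{$\alpha$}{alpha}-difference} \label{sec:alpha}
Let $Cl_n$ be the Clifford algebra with generators $e_1, \ldots, e_n$ of square $-1$, with the scalar product for which the ordered monomials are orthonormal. For a metric $g$, left multiplication of $\Spin(n)$ defines the bundle $P_{\Spin(n)}(M,g) \times_{\Spin(n)} Cl_n$. Its $L^2$-sections form a $Cl_{n,0}$-Hilbert space, where $\iota$ is the even-odd grading and $c_i$ is \emph{right} multiplication by $e_i$. The Dirac operator $D_g$ is odd and Clifford-linear. It is self-adjoint on the first Sobolev space and has compact resolvent. Since $D_g^2 = \nabla^*\nabla + \frac14 \scal^g$, it is invertible for $g \in \PSC(M)$. For these facts see \cite[Ch.~II, III]{LM89}.

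The spaces belonging to different metrics are identified as in \cite{BG92}. Fix a metric $g_0$ and write $g = g_0(B\,\cdot\,,\cdot\,)$. The map $B^{-1/2}$ takes $g_0$-orthonormal frames to $g$-orthonormal ones; it equals the parallel transport in the generalized cylinder \cite{BGM05} over the segment from $g_0$ to $g$. Its lift to the spin structures, multiplied by $(\det B)^{-1/4}$, induces an isomorphism of $Cl_{n,0}$-Hilbert spaces. Thus all $D_g$ act in a single space $H$, have the same domain, and have coefficients depending continuously on $g$.

We write $b(A) = A(1+A^2)^{-1/2}$ for the bounded transform of a self-adjoint operator $A$. It is Fredholm if $A$ has compact resolvent. The following general fact applies to real Hilbert spaces by complexification.

\begin{Prop}[{Lesch \cite[Prop.~2.2]{Le05}}] \label{Prop:Lesch}
	Let $W$ be the domain of a self-adjoint operator in a Hilbert space $V$, equipped with the graph norm. On the set of self-adjoint operators with domain $W$, the map $b$ is continuous from the norm of bounded operators $W \to V$ to the norm of bounded operators $V \to V$.
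\end{Prop}

So $g \mapsto b(D_g)$ is norm-continuous. In particular, $\alpha(M) \coloneqq \ind_{n,0}(b(D_g)) \in KO^{-n}(\pt)$ does not depend on $g$.

\begin{Def}
	Given a class in $\pi_\ell(\PSC(M), g_0)$, extend a representative to a map $D^{\ell+1} \to \Met(M)$, $x \mapsto g_x$. The value of $\adiff$ on this class is
	\begin{equation*}
		\ind_{n,0}\bigl(b(D_{g_x})\bigr) \in KO^{-n}(D^{\ell+1}, S^\ell) = KO^{-n-\ell-1}(\pt).
	\end{equation*}
\end{Def}

As $\Met(M)$ is convex, the extension exists and is determined by the class up to a homotopy of maps of pairs.

\section{The index difference for initial values}
\subsection{Hypersurface spinors and the Dirac-Witten operator} \label{sec:DW}
Adjoining to $Cl_n$ an anti-commuting generator $e_0$ with $e_0^2 = 1$ gives the algebra $Cl_{n,1} = Cl_n \oplus Cl_n e_0$. Again the ordered monomials are taken to be orthonormal. The \emph{hypersurface spinor bundle} is $P_{\Spin(n)}(M,g) \times_{\Spin(n)} Cl_{n,1}$. With the even-odd grading $\iota$ and the right multiplications $c_0, \ldots, c_n$, its $L^2$-sections form a $Cl_{n,1}$-Hilbert space, which splits orthogonally as
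\begin{equation*}
	\overline{H} = H \oplus c_0 H.
\end{equation*}
The Dirac operator of this bundle is Clifford-linear and extends $D_g$, so we keep the name $D_g$.

Since $e_0$ commutes with $\Spin(n)$, \emph{left} multiplication by $e_0$ defines a parallel endomorphism $L$ of the bundle. It is a self-adjoint, odd, Clifford-linear involution, and it anti-commutes with left multiplication by tangent vectors. In the algebra we have $e_0 w = \iota(w) e_0$ for all $w \in Cl_n$. Therefore
\begin{equation} \label{eq:L}
	L\psi = c_0 \iota \psi \quad \text{for all } \psi \in H.
\end{equation}
The identifications from Section~\ref{sec:alpha} come from maps of principal bundles and scalar factors. They therefore make $\overline{H}$, its splitting and the operators $\iota$, $c_i$, $L$ independent of $g$.

For $(g,k) \in \Ini(M)$ and $X \in TM$, put $A_X = -\frac12 e_0 \cdot k(X,-)^\sharp$, acting from the left. We have $[A_X, Y] = k(X,Y) e_0$ and $[A_X, e_0] = k(X,-)^\sharp$. By the Gauß-Weingarten equations, $\overline{\nabla}_X = \nabla_X + A_X$ is thus the spinor connection along $M$ of any spacetime inducing $(g,k)$. With a local orthonormal frame $E_1, \ldots, E_n$, the \emph{Dirac-Witten operator} is
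\begin{equation} \label{eq:DW}
	\DW_{(g,k)} \coloneqq \sum_{i=1}^n E_i \cdot \overline{\nabla}_{E_i} = D_g - \tfrac12 (\tr k) L.
\end{equation}
The second equality holds because $\sum_i E_i \cdot k(E_i,-)^\sharp = -\tr k$ for symmetric $k$. So $\DW_{(g,k)}$ is odd, Clifford-linear and self-adjoint with compact resolvent. By Proposition~\ref{Prop:Lesch}, its bounded transform depends continuously on $(g,k)$.

\begin{Lem}[Witten \cite{Wi81}, Parker-Taubes \cite{PT82}]
	For $(g,k) \in \DEC(M)$, the operator $\DW_{(g,k)}$ is invertible.
\end{Lem}
\begin{proof}
	From \eqref{eq:DW} and the self-adjointness of $A_X$ we get
	\begin{align*}
		\DW_{(g,k)}^2 &= D_g^2 + \tfrac14 (\tr k)^2 + \tfrac12 e_0 \cdot (\mathrm{d} \tr k)^\sharp, \\
		\overline{\nabla}^* \overline{\nabla} &= \nabla^*\nabla + \tfrac14 \|k\|^2 + \tfrac12 e_0 \cdot (\divg k)^\sharp.
	\end{align*}
	By \eqref{eq:CE}, the difference is $\frac12 (\rho - e_0 \cdot j^\sharp) \geq \frac12(\rho - \|j\|) > 0$. Hence the kernel is zero.
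\end{proof}

\begin{Def}
	Given a class in $\pi_\ell(\DEC(M), z_*)$, where $z_*$ is any base point, extend a representative to a map $D^{\ell+1} \to \Ini(M)$, $x \mapsto z_x$. The value of $\oladiff$ on this class is
	\begin{equation*}
		\ind_{n,1}\bigl(b(\DW_{z_x})\bigr) \in KO^{1-n}(D^{\ell+1}, S^\ell) = KO^{-n-\ell}(\pt).
	\end{equation*}
	For $\ell = 0$, the extension is a path $(z_t)_{t \in I}$ and the value is written $\oladiff(z_{-1}, z_1)$.
\end{Def}

\subsection{Morita reduction of the Dirac-Witten operator} \label{sec:Red}
Let $\eta = c_0 c_n$ on $\overline{H}$ and $\gamma = c_n \iota$ on $H$. These are the two involutions that occur in Definition~\ref{Def:Ind} for $p = n$.

\begin{Prop} \label{Prop:Red}
	The map
	\begin{equation*}
		J \colon H \longrightarrow \ker(\eta - 1), \qquad \psi \longmapsto \tfrac{1}{\sqrt2} (1 + \eta) \psi,
	\end{equation*}
	is an isomorphism of $Cl_{n-1,0}$-Hilbert spaces, and all $(g,k) \in \Ini(M)$ satisfy
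	\begin{equation*}
		J^{-1}\, \DW_{(g,k)}\, J = D_g + \tfrac12 (\tr k)\, \gamma.
	\end{equation*}
\end{Prop}
\begin{proof}
	The orthogonal involution $\eta$ exchanges the summands of $\overline{H} = H \oplus c_0 H$, so $J$ is an isometry onto its fixed space. It is induced by a bundle isomorphism, hence respects Sobolev spaces and multiplication by functions. As $\eta$ commutes with $\iota, c_1, \ldots, c_{n-1}$ and $D_g$, the map $J$ intertwines these operators.

	For $\psi \in H$, equation \eqref{eq:L} and $c_n^2 = -1$ give $L\psi = -\eta\gamma\psi$. Since $L$ commutes with $\eta$ and $\eta^2 = 1$, it follows that
	\begin{equation*}
		L (1+\eta) \psi = -(1+\eta) \eta \gamma \psi = -(1+\eta) \gamma \psi.
	\end{equation*}
	Thus $LJ = -J\gamma$, and \eqref{eq:DW} yields the claim.
\end{proof}

\section{Comparison of the two index differences}
\subsection{From metrics to initial values} \label{sec:Susp}
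Put $\phi(g,t) = (g, \frac{t}{n} \tau(g) g)$. This pair has constant mean curvature $\tr k = t\tau(g)$, and \eqref{eq:CE} gives $j = 0$ and $2\rho = \scal^g + \frac{n-1}{n} t^2 \tau(g)^2$. By \eqref{eq:tau}, we obtain a continuous map of pairs
\begin{equation*}
	\phi \colon (\Met(M), \PSC(M)) \times (I, \del I) \longrightarrow (\Ini(M), \DEC(M)).
\end{equation*}
For a convex set $K$, a subset $Z \subseteq K$ and a point $h \in K$, define
\begin{equation*}
	\chi_h \colon SZ \longrightarrow K \times \del I \cup Z \times I, \qquad
	[x,t] \longmapsto
	\begin{cases}
		(x, 2t) & |t| \leq \frac12, \\
		\bigl( (2|t|-1) h + (2 - 2|t|) x,\ \sgn t \bigr) & |t| \geq \frac12.
	\end{cases}
\end{equation*}
We need two instances. For $(K,Z) = (\Met(M), \PSC(M))$ and any fixed metric $h$, we get Glöckle's comparison map $\Phi \coloneqq \phi \circ \chi_h$. For $(K,Z) = (D^{\ell+1}, S^\ell)$, the map $\chi_0$ is the homeomorphism $SS^\ell \cong \del(D^{\ell+1} \times I) = S^{\ell+1}$ through which the suspension of a map on $S^\ell$ represents a class in $\pi_{\ell+1}$.

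\subsection{Proof of the main theorem} \label{sec:Main}
\begin{Lem} \label{Lem:Segment}
	Let $D$ be a self-adjoint operator with compact resolvent, and let $\gamma$ be a self-adjoint involution with $\gamma D \gamma = -D$. For $m > 0$, $t \in I$ and $s \in [0,1]$, the operator
	\begin{equation*}
		T = (1-s)\, b(D + tm\gamma) + s \bigl( b(D) + t\gamma \bigr)
	\end{equation*}
	is Fredholm. It is invertible if $t \neq 0$ or if $D$ is invertible.
\end{Lem}
\begin{proof}
	Because $D$ and $\gamma$ anti-commute,
	\begin{equation} \label{eq:square}
		(D + tm\gamma)^2 = D^2 + t^2m^2.
	\end{equation}
	Hence $T = u(D) + t\, v(D) \gamma$ with the bounded continuous functions
	\begin{equation*}
		u(\lambda) = \frac{(1-s)\lambda}{\sqrt{1 + \lambda^2 + t^2m^2}} + \frac{s\lambda}{\sqrt{1+\lambda^2}}, \qquad
		v(\lambda) = \frac{(1-s)m}{\sqrt{1 + \lambda^2 + t^2m^2}} + s.
	\end{equation*}
	As $u$ is odd and $v$ is even, $\gamma$ anti-commutes with $u(D)$ and commutes with $v(D)$. Therefore $T^2 = f(D)$ for $f = u^2 + t^2v^2$.

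	At infinity, $f$ tends to $1 + s^2t^2$. So $T^2 - (1+s^2t^2)$ is compact, and $T$ is Fredholm. Moreover, $v$ is positive and $u$ vanishes only at $0$, so $f(\lambda) = 0$ forces $t = \lambda = 0$. Under either hypothesis, the self-adjoint Fredholm operator $T$ is thus injective, and hence invertible.
\end{proof}

\begin{Thm}[Main Theorem] \label{Thm:Main}
\leavevmode
\begin{enumerate}
	\item If $g_0 \in \PSC(M)$ and $\ell \geq 0$, then $\oladiff \circ \Phi_* \circ \Susp = \adiff$ on $\pi_\ell(\PSC(M), g_0)$.
	\item If $g_0 \in \Met(M)$, then $\oladiff(\phi(g_0,-1), \phi(g_0,1)) = \alpha(M)$.
\end{enumerate}
\end{Thm}
\begin{proof}
	Let $(X,Y)$ be a compact CW-pair and $x \mapsto g_x$ a continuous map $(X,Y) \to (\Met(M), \PSC(M))$. In $KO^{1-n}((X,Y) \times (I, \del I))$ we have
	\begin{equation} \label{eq:Family}
	\begin{aligned}
		\ind_{n,1} \bigl( b(\DW_{\phi(g_x,t)}) \bigr)
		&= \ind_{n-1,0} \bigl( b(D_{g_x} + \tfrac12 t\tau(g_x) \gamma) \bigr) \\
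		&= \ind_{n-1,0} \bigl( b(D_{g_x}) + t\gamma \bigr) \\
		&= \sigma \ind_{n,0} \bigl( b(D_{g_x}) \bigr).
	\end{aligned}
	\end{equation}
	The first equality is the definition \eqref{eq:Morita} combined with Proposition~\ref{Prop:Red}, and the third is the definition \eqref{eq:Bott}. For the second, interpolate linearly between the two families. The interpolation is norm-continuous and consists of self-adjoint, odd operators commuting with $c_1, \ldots, c_{n-1}$. By Lemma~\ref{Lem:Segment} with $m = \frac12 \tau(g_x)$, these operators are Fredholm, and they are invertible over $X \times \del I \cup Y \times I$.

	The case $(X,Y) = (\pt, \varnothing)$ of \eqref{eq:Family} is the second assertion.

	For the first, let $g \colon S^\ell \to \PSC(M)$ be a based map. Extend it to $D^{\ell+1}$ by $\tilde{g}(rx) = (1-r)h + r g(x)$ for $r \in [0,1]$ and $x \in S^\ell$. The formula for $\chi$ shows $\chi_h \circ Sg = (\tilde{g} \times \id) \circ \chi_0$. Thus $\phi \circ (\tilde{g} \times \id) \colon D^{\ell+1} \times I \to \Ini(M)$ extends the representative $\Phi \circ Sg$ of $\Phi_* \Susp [g]$. For the family $\tilde{g}$, the left-hand side of \eqref{eq:Family} is therefore $\oladiff(\Phi_* \Susp [g])$. The right-hand side, read in $KO^{-n-\ell-1}(\pt)$, is $\adiff([g])$.
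\end{proof}

\subsection{Consequences}
We finish by recovering the two non-triviality statements that motivated the theorem.

\begin{Cor}[Glöckle]
\leavevmode
\begin{enumerate}
	\item If $n \geq 6$ and $g_0 \in \PSC(M)$, then $\pi_\ell(\DEC(M), (g_0,0)) \neq 0$ for all $\ell \geq 1$ with $n + \ell \equiv 0,1,2,4 \bmod 8$.
	\item If $\alpha(M) \neq 0$, then for every metric $g$ the pairs $\phi(g,-1)$ and $\phi(g,1)$ lie in different path components of $\DEC(M)$.
\end{enumerate}
\end{Cor}
\begin{proof}
	A trivial class has an extension with values in $\DEC(M)$. The associated operators are all invertible, so $\oladiff$ vanishes on it. The second claim now follows from Theorem~\ref{Thm:Main}. Under the hypotheses of the first, Botvinnik, Ebert and Randal-Williams \cite{BER17} proved that $\adiff \colon \pi_{\ell-1}(\PSC(M), g_0) \to KO^{-n-\ell}(\pt)$ takes a non-zero value. By Theorem~\ref{Thm:Main}, so does $\oladiff$ on $\pi_\ell(\DEC(M), (g_0,0))$.
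\end{proof}

\end{document}
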